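\documentclass{amsart}
\usepackage{amssymb,amsmath,times,hyperref,enumitem}

\hypersetup{colorlinks=true, linkcolor=blue, citecolor=blue}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\del}{\backslash}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\cl}{cl}

\title[A local characterization of positroids]{A local characterization
  of positroids, with applications to arbitrary amalgams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{positroid, positroid envelope, weak order, amalgam, modular cut}


\begin{document}

\begin{abstract}
  A positroid is the matroid of a real matrix of full row rank with no
  negative maximal minor.  Bonin characterized positroids by a
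  non-crossing condition on all connected flats, and deduced that the
  free amalgam of two positroids along an independent set of clones is
  a positroid.  We sharpen his characterization to one that holds set
  by set in every matroid: a connected set satisfies the non-crossing
  condition exactly when it keeps its rank in the positroid envelope.
  Hence only a family of sets that determines the matroid has to be
  tested.  We also give forms of the test that involve no order.  We
  then treat amalgams with no hypothesis on the common restriction.
  We prove that any two positroids that agree on their common elements
  have a real-representable amalgam, and we give a necessary and
  sufficient condition for their free amalgam, whenever it exists, to
  be a positroid.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A matroid $M$ is a \emph{positroid} if it is represented by a real
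matrix with $r(M)$ rows that has no negative maximal minor.  The order
in which the elements label the columns of such a matrix is a
\emph{positroid order} for $M$.  These matroids arose, in different
guises, in the work of da Silva \cite{daS}, Blum \cite{blum}, and
Postnikov \cite{post}.  Following Bonin \cite{bonin}, we do not regard
the order as part of the structure.  To show that a matroid is a
positroid, one must therefore find an order and verify it.

Several criteria for doing so concern crossings.  Two disjoint subsets
of a linearly ordered set \emph{cross} if two elements of one
alternate with two elements of the other.  By results of da Silva and
of Ardila, Rinc\'on, and Williams \cite[Theorems 5.1 and 5.2]{ARW2},
an order is a positroid order if and only if no circuit crosses a
cocircuit that is disjoint from it.  For connected matroids, criteria
in terms of flats appear in \cite{ARW,RVY}.  The following theorem of
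Bonin \cite[Theorem 3.2]{bonin} does not need connectivity.

\begin{thm}\label{thm:bonin}
  A linear order on the ground set of a loopless matroid $M$ is a
  positroid order if and only if no connected flat $F$ of $M$ crosses
  a connected component of $M/F$.
\end{thm}

His principal application is to amalgams, that is, matroids on
$E(M)\cup E(N)$ that restrict to two given matroids $M$ and $N$.  The
next result is \cite[Theorem 4.17]{bonin}.  A companion result
\cite[Theorem 4.21]{bonin} allows two sets of clones under further
hypotheses.

\begin{thm}\label{thm:boninamalgam}
  If $M$ and $N$ are loopless positroids and $E(M)\cap E(N)$ is a
  nonempty independent set of clones in each, then their free amalgam
  is a positroid.
\end{thm}

Theorem \ref{thm:bonin} involves every connected flat, and it does not
say what the condition on one flat means when it fails for another.
Theorem \ref{thm:local} answers that question for each set separately.
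It includes the following statement.

\begin{quote}
  \emph{Let $\mathcal{C}$ be any family of connected sets in any
    matroid $M$, and let $\leq$ be a linear order on $E(M)$.  No
    $X\in\mathcal{C}$ crosses a connected component of $M/X$ if and
    only if $\leq$ is a positroid order for some matroid of rank
    $r(M)$ that is at least as free as $M$ and gives each set in
    $\mathcal{C}$ the rank that it has in $M$.}
\end{quote}

\noindent
Theorem \ref{thm:bonin} is the case in which $M$ is loopless and
$\mathcal{C}$ consists of all connected flats.  In general, if $M$ is
the freest matroid that satisfies some rank conditions on connected
sets, then only those sets have to be tested.  In Section
\ref{sec:local} we also combine this with a theorem of Tucker
\cite{tucker} to get characterizations of positroids that mention no
order.

In Section \ref{sec:amalgams} we use the local characterization to
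remove the hypotheses from Theorem \ref{thm:boninamalgam}.  Let $M$
and $N$ be positroids, let $T=E(M)\cap E(N)$, and assume only that
$M|T=N|T$.  Call an amalgam \emph{full} if it has the largest rank
that submodularity allows, namely, $r(M)+r(N)-r_M(T)$.  Fix a basis
$B_0$ of $N/T$.  For each other element $b$ of $N/T$, let $M_b$ be the
freest single-element extension of $M$ in which $b$ is spanned by
every set $X\subseteq T$ with $b\in\cl_N(X\cup B_0)$.  Define
extensions $N_a$ of $N$ symmetrically.  Theorems \ref{thm:exist} and
\ref{thm:main} give the following result.

\begin{quote}
  \emph{The positroids $M$ and $N$ have a full amalgam.  For a linear
    order $\leq$ on $E(M)\cup E(N)$, there is a freest full amalgam
    and $\leq$ is a positroid order for it if and only if $\leq$
    induces positroid orders on $M\oplus(N/T)$, on $(M/T)\oplus N$,
    and on all of the single-element extensions $M_b$ and $N_a$.}
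\end{quote}

\noindent
By the first assertion, the free amalgam is full whenever it exists.
Thus, the second assertion determines exactly which free amalgams of
positroids are positroids, along with all of their positroid orders.
This covers, for instance, all independent sets $T$ and all
generalized parallel connections.  We do not determine when the freest
full amalgam is also at least as free as every amalgam of smaller
rank; Example \ref{ex:vamos} shows that it need not be.

In Section \ref{sec:cases} we make the criterion explicit for
independent sets $T$, and we strengthen both of Bonin's amalgam
theorems.  Section \ref{sec:background} collects the results that we
use.  Our notation is that of Oxley \cite{oxley}.

\section{Background}\label{sec:background}

\subsection{Cyclic intervals and gaps}
Let $E$ be a finite linearly ordered set.  A set $I\subseteq E$ is a
\emph{cyclic interval} if $I$ or $E-I$ is an interval.  The
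\emph{gaps} of $X\subseteq E$ are the maximal nonempty cyclic
intervals that are disjoint from $X$.  They partition $E-X$, and a
nonempty set $Y\subseteq E-X$ crosses $X$ if and only if it lies in no
single gap.  Whether $X$ and $Y$ cross depends only on the order
induced on $X\cup Y$.

A \emph{chain} of sets from $y$ to $z$ is a sequence $S_1,\ldots,S_m$
with $y\in S_1$, $z\in S_m$, and $S_i\cap S_{i+1}\neq\emptyset$ for
$i<m$.  Tucker \cite{tucker} proved that the members of a family of
subsets of a finite set are all intervals in some linear order if and
only if there are no three distinct elements each two of which are
joined by a chain of members that avoid the third.  For a family
$\mathcal{D}$ of subsets of $E$, call distinct elements $a,b,c,d$ an
\emph{asteroidal quadruple} if each two of $b,c,d$ are joined by a
chain of sets that avoid both $a$ and the third, each set being a
member of $\mathcal{D}$ or the complement of one.  By fixing $a$,
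complementing the members that contain it, and applying Tucker's
theorem to $E-a$, we get the following form of his result.

\begin{thm}\label{thm:tucker}
  Some linear order on $E$ makes every member of $\mathcal{D}$ a
  cyclic interval if and only if $\mathcal{D}$ has no asteroidal
  quadruple.
\end{thm}

\subsection{Connectivity and the weak order}
We shorten connected component to \emph{component}.  A set $X$ is
\emph{connected} in $M$ if $M|X$ is connected.  Any two elements of a
component lie in a common circuit and in a common cocircuit.  A
\emph{separator} is a union of components.  Given a basis, a set is a
separator if and only if it contains or avoids each fundamental
circuit.  If $M$ has ground set $E$, then $U\subseteq E-X$ is a
separator of $M/X$ if and only if
\begin{equation}\label{eq:sep}
  r(X\cup U)+r(E-U)\leq r(X)+r(M),
\end{equation}
in which case equality holds by submodularity.

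For matroids $K$ and $L$ on the same set, we write $K\preceq L$, and
say that $L$ is \emph{at least as free as} $K$, if $r_K(X)\leq r_L(X)$
for all sets $X$.

\begin{lemma}\label{lem:weak}
  Assume that $K\preceq L$, $r(K)=r(L)$, and $r_K(X)=r_L(X)$.  Each
  separator of $L/X$ is a separator of $K/X$, and each separator of
  $L|X$ is a separator of $K|X$.
\end{lemma}

\begin{proof}
  Passing from $L$ to $K$ fixes the right side of (\ref{eq:sep}) and
  does not increase the left side.  The same holds for the inequality
  $r(U)+r(X-U)\leq r(X)$ with $U\subseteq X$.
\end{proof}

\subsection{Positroids and envelopes}
The next result, due to Postnikov \cite{post} and Oh \cite{oh}, is
stated here with ranks in place of Grassmann necklaces.

\begin{thm}\label{thm:postoh}
  Let $\leq$ be a linear order on the ground set of a matroid $M$.
  The sets $Y$ of size $r(M)$ with $|Y\cap I|\leq r_M(I)$ for all
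  cyclic intervals $I$ are the bases of a matroid $P(M)$, and $\leq$
  is a positroid order for $P(M)$.  Also, $P(M)=M$ if and only if
  $\leq$ is a positroid order for $M$.
\end{thm}

The matroid $P(M)$ is the \emph{positroid envelope} of $M$ \cite{KLS}.
Clearly $M\preceq P(M)$.  The following consequence is immediate.

\begin{cor}\label{cor:below}
  Let $\leq$ be a positroid order for $Q$.  If $K$ is a matroid on
  $E(Q)$ of rank $r(Q)$ and $r_K(I)\leq r_Q(I)$ for all cyclic
  intervals $I$, then $K\preceq Q$.
\end{cor}

Direct sums of positroids are positroids, and cyclic shifts and
reversals of positroid orders are positroid orders.  A positroid order
for $M$ induces positroid orders on $M^*$, on each minor of $M$, and
on each direct sum $(M|X)\oplus(M/X)$; see \cite[Proposition 3.5 and
Corollary 5.4]{ARW}.

\subsection{Amalgams and extensions}
The \emph{free amalgam} of $M$ and $N$ is an amalgam that is at least
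as free as all others.  It exists, for instance, if
$E(M)\cap E(N)$ is independent in both matroids \cite[Section
11.4]{oxley}.

Single-element extensions of $M$ by $b$ correspond to modular cuts,
the modular cut being the set of flats of $M$ that span $b$
\cite[Section 7.2]{oxley}.  Intersections of modular cuts are modular
cuts, so there is a freest extension in which $b$ is spanned by each
set in a given family.  If the family is $\{Z\}$, this is the
\emph{principal extension} $M+_Zb$, which is real-representable if $M$
is.  Two elements are \emph{clones} if their transposition is an
automorphism.  The closure of a circuit contains or avoids each set of
pairwise clones.

\subsection{Irreducible sets of matrices}
We give each set of real matrices of a fixed size the Zariski
topology.  A nonempty set is \emph{irreducible} if any two of its
nonempty open subsets meet.  Nonempty open subsets and continuous
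images of irreducible sets are irreducible.  A map is \emph{regular}
if it is given locally by rational functions; such maps are
continuous.  The projection
$\mathcal{Y}\times\mathbb{R}^d\to\mathcal{Y}$ is an open map, since
the image of an open set is the union of its slices.  From this and
the irreducibility of $\mathbb{R}^d$, it follows that
$\mathcal{Y}\times\mathbb{R}^d$ is irreducible if $\mathcal{Y}$ is.

\section{A local characterization of positroids and positroid
  orders}\label{sec:local}

In this section, $M$ is any matroid and $E=E(M)$.  Loops are allowed.

\begin{dfn}
  Given a linear order on $E$, a set $X\subseteq E$ is
  \emph{uncrossed} in $M$ if no component of $M/X$ crosses $X$, or,
  equivalently, if each gap of $X$ is a separator of $M/X$.
\end{dfn}

The next lemma is the necessity in Theorem \ref{thm:bonin}, stated for
all connected sets.

\begin{lemma}\label{lem:necessary}
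  In a positroid order for $M$, every connected set is uncrossed.
\end{lemma}

\begin{proof}
  Two elements of a connected set $X$ lie in a circuit of $M|X$.  Two
  elements of a component of $M/X$ lie in a cocircuit of $M/X$.  These
  are a circuit and a cocircuit of $M$, and they are disjoint, so they
  do not cross by \cite[Theorem 5.2]{ARW2}.
\end{proof}

We now determine which sets keep their rank in the positroid envelope.
The count in the first paragraph of the proof is adapted from the last
part of Bonin's proof of Theorem \ref{thm:bonin}.  For a related
formula, which gives the rank of any set in a positroid, see Mcalmon
and Oh \cite{MO}.

\begin{thm}\label{thm:local}
  Let $\leq$ be a linear order on $E$.  A set $X\subseteq E$ has the
  same rank in $M$ and $P(M)$ if and only if it can be partitioned
  into separators of $M|X$ that are uncrossed in $M$.  For any family
  $\mathcal{C}$ of connected sets of $M$, the following statements are
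  equivalent:
  \begin{itemize}
  \item[\emph{(1)}] each set in $\mathcal{C}$ is uncrossed in $M$,
  \item[\emph{(2)}] each set in $\mathcal{C}$ has the same rank in $M$
    and $P(M)$, and
  \item[\emph{(3)}] $\leq$ is a positroid order for some matroid
    $L\succeq M$ for which $r(L)=r(M)$ and $r_L(X)=r_M(X)$ for all
    $X\in\mathcal{C}$.
  \end{itemize}
\end{thm}

\begin{proof}
  First let $X$ be uncrossed, with gaps $U_1,\ldots,U_h$.  For a basis
  $Y$ of $P(M)$, since $E-U_i$ is a cyclic interval and $U_i$ is a
  separator of $M/X$, we have
  $$|Y\cap U_i|\geq r(M)-r_M(E-U_i)=r_{M/X}(U_i).$$
  The terms on the right add to $r(M/X)$, so $|Y\cap X|\leq r_M(X)$.
  Thus, $X$ has the same rank in $M$ and $P(M)$.  If instead $X$ is
  partitioned into uncrossed separators $X_1,\ldots,X_k$ of $M|X$,
  then
  $$r_M(X)\leq r_{P(M)}(X)\leq\sum_i r_{P(M)}(X_i)=\sum_i r_M(X_i)=r_M(X).$$
  This proves sufficiency in the first assertion, and that (1) implies
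  (2).

  Now let $\leq$ be a positroid order for $L\succeq M$, with
  $r(L)=r(M)$, and let $X$ be any set with $r_L(X)=r_M(X)$.  The
  components $X_1,\ldots,X_k$ of $L|X$ are separators of $M|X$ by
  Lemma \ref{lem:weak}.  Hence $\sum_i r_M(X_i)=\sum_i r_L(X_i)$, and
  so $r_M(X_i)=r_L(X_i)$ for all $i$.  Each $X_i$ is uncrossed in $L$
  by Lemma \ref{lem:necessary}, and therefore in $M$ by Lemma
  \ref{lem:weak}.  Taking $L=P(M)$ gives necessity in the first
  assertion.  If $X$ is connected in $M$, then $k\leq 1$, so (3)
  implies (1).  Finally, (2) implies (3) by Theorem \ref{thm:postoh}.
\end{proof}

\begin{dfn}
  A family $\mathcal{C}$ of nonempty connected sets \emph{determines}
  $M$ if the only matroid $L\succeq M$ with $r(L)=r(M)$ and
  $r_L(X)=r_M(X)$ for all $X\in\mathcal{C}$ is $M$.
\end{dfn}

\begin{cor}\label{cor:determine}
  If $\mathcal{C}$ determines $M$, then a linear order on $E$ is a
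  positroid order for $M$ if and only if each set in $\mathcal{C}$ is
  uncrossed.
\end{cor}

The circuits determine $M$.  If $M$ has no loops, then so do their
closures, which are connected flats; this and Lemma
\ref{lem:necessary} give Theorem \ref{thm:bonin}.  Much smaller
families often suffice.  For instance, the parallel connection of $k$
triangles at one base point has $2^k-1$ connected flats with more than
one element, but the $k$ triangles determine it.

We next remove the order from the test.  The first assertion of the
following lemma is known; compare \cite[Section 3]{ford}.

\begin{lemma}\label{lem:component}
  Let $M$ be connected, let $X$ be a nonempty connected set, and let
  $D$ be a component of $M/X$.  Then $M|(E-D)$ and $M/(E-D)$ are
  connected.  Also, $D$ is a cyclic interval in every positroid order
  for $M$.
\end{lemma}

\begin{proof}
  The matroid $M/(E-D)$ is $(M/X)|D$, which is connected.  If
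  $M|(E-D)$ were disconnected, it would have a nonempty separator $S$
  disjoint from $X$.  Since $D$ is a separator of $M/X$, we have
  $r(M)-r(E-D)=r(E-S)-r(E-(S\cup D))$.  Adding
  $r(E-D)=r(S)+r(E-(S\cup D))$ gives $r(M)=r(S)+r(E-S)$, contrary to
  $M$ being connected.  For the last assertion, apply Lemma
  \ref{lem:necessary} to $E-D$.
\end{proof}

By \cite{ARW}, a connected matroid $M$ is a positroid exactly when the
flats $F$ for which $M|F$ and $M/F$ are connected can all be made
cyclic intervals.  Park \cite{park} used this link with circular-arc
hypergraphs to study excluded minors.  The next theorem shows that any
determining family supplies enough sets for such a test.

\begin{thm}\label{thm:orderfree}
  Let $M$ be connected, let $\mathcal{C}$ determine $M$, and let
  $\mathcal{D}$ be the family of components of the matroids $M/X$ with
  $X\in\mathcal{C}$.  The positroid orders for $M$ are exactly the
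  linear orders in which all members of $\mathcal{D}$ are cyclic
  intervals.  Thus, $M$ is a positroid if and only if $\mathcal{D}$
  has no asteroidal quadruple.
\end{thm}

\begin{proof}
  If all members of $\mathcal{D}$ are cyclic intervals, then all
  members of $\mathcal{C}$ are uncrossed, so Corollary
  \ref{cor:determine} applies.  Lemma \ref{lem:component} gives the
  converse, and Theorem \ref{thm:tucker} gives the last assertion.
\end{proof}

Given $\mathcal{C}$ and a rank oracle for $M$, the algorithm of Booth
and Lueker \cite{BL} therefore finds a positroid order, or shows that
there is none, in time polynomial in $|E|+|\mathcal{C}|$.

There is also a self-dual test that applies to all matroids.  For
distinct $a,b\in E$, let $\sim_{ab}$ be the least equivalence relation
on $E-\{a,b\}$ in which $c\sim_{ab}d$ whenever there are a circuit and
a cocircuit that are disjoint, with one containing $\{a,b\}$ and the
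other containing $\{c,d\}$.

\begin{cor}\label{cor:four}
  A matroid is a positroid if and only if it has no four distinct
  elements $a,b,c,d$ with $c\sim_{ab}d$, $b\sim_{ac}d$, and
  $b\sim_{ad}c$.
\end{cor}

\begin{proof}
  In a positroid order, $c\sim_{ab}d$ implies that $c$ and $d$ lie in
  the same gap of $\{a,b\}$.  Since any four elements can be split
  into two crossing pairs, the condition is necessary.

  Now assume that $M$ is not a positroid.  By passing to a component,
  we may assume that $M$ is connected.  Let $\mathcal{C}$ be its set
  of circuits.  The family $\mathcal{D}$ in Theorem
  \ref{thm:orderfree} has an asteroidal quadruple $a,b,c,d$.  By Lemma
  \ref{lem:component}, for $D\in\mathcal{D}$, any two elements of
  $E-D$ lie in a circuit contained in $E-D$, and any two elements of
  $D$ lie in a cocircuit contained in $D$.  So if $D$ or $E-D$ avoids
  $a$ and $b$, then it lies in one class of $\sim_{ab}$.  The chain
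  from $c$ to $d$ now gives $c\sim_{ab}d$.  The other two relations
  follow in the same way.
\end{proof}

\section{Amalgams of positroids}\label{sec:amalgams}

From now on, $M$ and $N$ are positroids, $T=E(M)\cap E(N)$, and
$M|T=N|T$.  We assume no relation between positroid orders for $M$ and
for $N$.  Set
$$E=E(M)\cup E(N),\qquad A=E(M)-T,\qquad B=E(N)-T.$$
Fix bases $T_0$ of $M|T$, $A_0$ of $M/T$, and $B_0$ of $N/T$, and set
$A_1=A-A_0$ and $B_1=B-B_0$.  The set $E_0=T_0\cup A_0\cup B_0$ spans
every amalgam, and the amalgam is full exactly when $E_0$ is a basis.

For $b\in B_1$, let $R_b=(N/B_0)|(T\cup b)$.  This positroid is an
extension of $M|T$ of the same rank.  The matroid $M_b$ is the freest
extension of $M$ by $b$ in which $b$ is spanned by every subset of $T$
that spans it in $R_b$.  For a full amalgam $K$, set
$$K[b]=(K/B_0)|(E(M)\cup b).$$
This is an amalgam of $M$ and $R_b$, so
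\begin{equation}\label{eq:Kb}
  K[b]\preceq M_b\qquad\text{and}\qquad r(K[b])=r(M_b)=r(M).
\end{equation}
Each statement below about $M_b$ has a counterpart for $N_a$, with
$a\in A_1$.

\subsection{The existence of amalgams}
Real-representable matroids with a common restriction need not have
any amalgam.  For a standard example, split the elements of $U_{3,6}$
into three $2$-point lines.  Let one extension add a point on all
three lines, and let another add a point on exactly two.  In an
amalgam the two new points would be parallel, which is impossible.  We
will show that positroids never fail in this way.  The starting point
is a lemma about two flags of subspaces.

Let $H$ be a matroid whose elements are ordered $b<e_1<\cdots<e_n$,
where $b$ is not a coloop, and let $S=E(H)-b$.  For $0\leq i,j\leq n$,
let $J_{i,j}$ be the union of the first $i$ and the last $j$ elements
of $S$.  The cyclic intervals that contain $b$ are the sets
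$J_{i,j}\cup b$.  Given a real representation $y$ of $H\del b$, write
$\spn{X}$ for the span of the vectors that represent $X$, and set
$$W_H(y)=\bigcap\,\bigl\{\spn{J_{i,j}}\,:\,b\in\cl_H(J_{i,j})\bigr\}.$$
We do not assume that $H$ itself is representable.

\begin{lemma}\label{lem:flags}
  The dimension of $W_H(y)$ does not depend on $y$.  Also,
  $W_H(y)\subseteq\spn{J_{i,j}}$ if and only if $b\in\cl_H(J_{i,j})$.
\end{lemma}

\begin{proof}
  Any two chains of subspaces have a common adapted basis, so there is
  a basis of $\spn{S}$ that contains a basis of each $\spn{J_{i,0}}$
  and each $\spn{J_{0,j}}$.  Say that a vector $u$ in this basis has
  type $(\alpha,\beta)$ if $\alpha$ and $\beta$ are least with
  $u\in\spn{J_{\alpha,0}}$ and $u\in\spn{J_{0,\beta}}$.  Then
  $\spn{J_{i,j}}$ is spanned by the basis vectors with $\alpha\leq i$
  or $\beta\leq j$.  By inclusion--exclusion, for $i,j<n$, the number
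  of basis vectors of type $(i+1,j+1)$ is
  \begin{equation}\label{eq:type}
    r_H(J_{i+1,j})+r_H(J_{i,j+1})-r_H(J_{i+1,j+1})-r_H(J_{i,j}).
  \end{equation}
  The space $W=W_H(y)$ is spanned by basis vectors, and whether a
  basis vector lies in $W$ depends only on its type.  This proves the
  first assertion.

  Assume that $W\subseteq\spn{J_{i,j}}$ but $b\notin\cl_H(J_{i,j})$,
  and choose such a pair with $i+j$ greatest.  Since $S$ spans $b$, we
  have $i+j<n$.  By our choice, $J_{i+1,j}$ and $J_{i,j+1}$ span $b$.
  Submodularity, applied to their unions with $b$, shows that
  (\ref{eq:type}) is positive.  So some basis vector $u$ has type
  $(i+1,j+1)$.  Now $u\notin\spn{J_{i,j}}$, so $u\notin W$, and so
  $u\notin\spn{J_{i',j'}}$ for some set $J_{i',j'}$ that spans $b$.
  This forces $i'\leq i$ and $j'\leq j$.  Thus, $J_{i,j}$ spans $b$, a
  contradiction.  The reverse implication holds by definition.
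\end{proof}

\begin{lemma}\label{lem:column}
  Let $Q$ be a positroid and let $b\in E(Q)$ not be a coloop.  Let
  $\mathcal{Y}$ be an irreducible set of real matrices with $d$ rows,
  whose columns are indexed by a set that contains $E(Q)-b$ but not
  $b$, and in each of which the columns in $E(Q)-b$ represent
  $Q\del b$.  Let $\mathcal{Y}'$ consist of all matrices obtained from
  these by appending a column $b$ so that the columns in $E(Q)$
  represent $Q$.  Then the projection $\mathcal{Y}'\to\mathcal{Y}$ is
  an open map, and $\mathcal{Y}'$ is irreducible if it is nonempty.
\end{lemma}

\begin{proof}
  Use a positroid order for $Q$ in which $b$ is least.  For
  $y\in\mathcal{Y}$, let $\pi_y$ be the orthogonal projection of
  $\mathbb{R}^d$ onto $W_Q(y)$.  If a matrix of constant rank is a
  regular function of $y$, then so is the orthogonal projection onto
  its column space, since locally this is
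  $Z(Z^{\mathsf T}Z)^{-1}Z^{\mathsf T}$ for a submatrix $Z$ whose
  columns are a basis of that space.  Apply this first to the spaces
  $\spn{J_{i,j}}$.  Then apply it to $W_Q(y)^\perp$, which is a sum of
  some of their orthogonal complements and has constant dimension by
  Lemma \ref{lem:flags}.  It follows that $\phi(y,u)=(y,\pi_yu)$ is a
  regular map on $\mathcal{Y}\times\mathbb{R}^d$.

  If $(y,v)\in\mathcal{Y}'$, then $v\in W_Q(y)$.  Conversely, let
  $v\in W_Q(y)$ and let $K$ be the matroid of the columns of $(y,v)$
  in $E(Q)$.  Then $r(K)=r(Q)$ and $r_K(I)\leq r_Q(I)$ for all cyclic
  intervals $I$, so $K\preceq Q$ by Corollary \ref{cor:below}.  Thus,
  $K=Q$ if and only if all bases of $Q$ are independent in $K$, which
  is an open condition.  Hence $\mathcal{O}=\phi^{-1}(\mathcal{Y}')$
  is open in $\mathcal{Y}\times\mathbb{R}^d$ and
  $\phi(\mathcal{O})=\mathcal{Y}'$.  This gives irreducibility.  Also,
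  an open subset of $\mathcal{Y}'$ has the same projection to
  $\mathcal{Y}$ as its preimage in $\mathcal{O}$, so that projection
  is open.
\end{proof}

For a basis $Y$ of a matroid $Q$, let $\mathcal{R}(Q,Y)$ be the set of
real matrices, with rows indexed by $Y$, that represent $Q$ and have
the identity matrix in the columns $Y$.  If $X\subseteq Y$ and
$Z\subseteq E(Q)-Y$, then deleting the rows $X$ and the columns
$X\cup Z$ gives a \emph{minor map} from $\mathcal{R}(Q,Y)$ to
$\mathcal{R}(Q/X\del Z,Y-X)$.  The irreducibility in the next lemma
reflects the known irreducibility of positroid varieties \cite{KLS};
for deletion and contraction of those varieties, see \cite{flue}.

\begin{lemma}\label{lem:minormap}
  If $Q$ is a positroid, then $\mathcal{R}(Q,Y)$ is irreducible and
  all minor maps on it are open.
\end{lemma}

\begin{proof}
  Start with the identity matrix and append the other columns one at a
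  time.  Each set obtained is nonempty since $Q$ is
  real-representable, so each is irreducible by Lemma
  \ref{lem:column}.  That lemma also shows that the minor map that
  deletes one element is open.  The homeomorphism
  $[I\,|\,D]\mapsto[D^{\mathsf T}\,|\,I]$ onto
  $\mathcal{R}(Q^*,E(Q)-Y)$ turns contraction into deletion, and $Q^*$
  is a positroid, so the minor map that contracts one element is open.
  Every minor map is a composition of these.
\end{proof}

\begin{thm}\label{thm:exist}
  The positroids $M$ and $N$ have a real-representable amalgam $G$
  that is at least as free as every real-representable amalgam, and
  $G$ is full.
\end{thm}

\begin{proof}
  Let $\mathcal{X}$ be the set of real matrices, with rows indexed by
  $E_0$ and columns by $E$, in which the columns in $E_0$ form the
  identity matrix, those in $E(M)$ represent $M$, and those in $E(N)$
  represent $N$.  Each member of $\mathcal{X}$ represents a full
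  amalgam.  Its columns in $E(M)$ vanish in the rows $B_0$, and its
  columns in $E(N)$ vanish in the rows $A_0$.  Thus, a member of
  $\mathcal{X}$ amounts to a pair in
  $$\mathcal{R}(M,T_0\cup A_0)\times\mathcal{R}(N,T_0\cup B_0)$$
  whose two entries have the same image in $\mathcal{R}(M|T,T_0)$.  By
  Lemma \ref{lem:minormap}, the images of the two minor maps are
  nonempty open subsets of an irreducible set.  They therefore meet,
  so $\mathcal{X}\neq\emptyset$.

  The submatrices on the columns $E(M)\cup B_0$ are to be chosen from
  a copy of the irreducible set $\mathcal{R}(M,T_0\cup A_0)$.  From
  that copy we obtain $\mathcal{X}$ by appending the columns in $B_1$
  one at a time.  Lemma \ref{lem:column} applies at each step, with
  $Q$ a restriction of $N$, so $\mathcal{X}$ is irreducible.  If a
  subset of $E$ is independent in some member of $\mathcal{X}$, then
  it is independent on a nonempty open subset of $\mathcal{X}$.  These
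  finitely many open sets have a nonempty open intersection, whose
  members all represent one matroid $G$.  This matroid is at least as
  free as that of any member of $\mathcal{X}$.

  Finally, let vectors $v_e$, for $e\in E$, represent an amalgam $L$
  over $\mathbb{R}$.  Their coordinates in the bases $T_0\cup A_0$ of
  $M$ and $T_0\cup B_0$ of $N$ give a matrix $x\in\mathcal{X}$.  The
  linear map that sends column $e$ of $x$ to $v_e$ for each $e\in E_0$
  does so for each $e\in E$.  Hence the matroid of $x$ is at least as
  free as $L$, and so $L\preceq G$.
\end{proof}

Below, $G$ always denotes this amalgam.  The free amalgam, if it
exists, is at least as free as $G$, so it is the freest full amalgam.

\subsection{When the amalgam is a positroid}
The next two lemmas identify the minors $G[b]$.

\begin{lemma}\label{lem:Gb}
  For $b\in B_1$, the matroid $G[b]$ is the freest real-representable
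  amalgam of $M$ and $R_b$.
\end{lemma}

\begin{proof}
  Let $G'$ and $\mathcal{X}'$ be the counterparts of $G$ and
  $\mathcal{X}$ for the positroids $M$ and $R_b$.  Clearly
  $G[b]\preceq G'$.  Deleting the rows $B_0$ and the columns $B-b$
  maps $\mathcal{X}$ to $\mathcal{X}'$.  The image consists of the
  pairs in $\mathcal{X}'$ whose second entry lies in the image of the
  minor map $\mathcal{R}(N,T_0\cup B_0)\to\mathcal{R}(R_b,T_0)$.  It
  is thus a nonempty open subset of $\mathcal{X}'$, so it meets the
  nonempty open set of matrices that represent $G'$.  Hence some
  member of $\mathcal{X}$ represents an amalgam $K$ with $K[b]=G'$.
  Since $K\preceq G$ and $B_0$ is independent in both, we get
  $G'\preceq G[b]$.
\end{proof}

\begin{lemma}\label{lem:key}
  If $G[b]$ is a positroid, then $G[b]=M_b$.
\end{lemma}

\begin{proof}
  Set $Q=G[b]$ and use a positroid order for $Q$ in which $b$ is
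  least.  Take a real representation of $Q$, consisting of a
  representation $y$ of $M$ and a vector $v_b$.  Let $W=W_{M_b}(y)$.
  Since $Q\preceq M_b$, we have $v_b\in W$.  Choose $v\in W$ so that,
  for $X\subseteq E(M)$, we have $v\in\spn{X}$ only if
  $W\subseteq\spn{X}$.  Let $L$ be the extension of $M$ in which $v$
  represents $b$.  Any set that spans $v$ also spans $v_b$, so
  $Q\preceq L$.

  We claim that $L$ is an amalgam of $M$ and $R_b$.  As $Q\preceq L$,
  it suffices to show that $W\subseteq\spn{X}$ whenever $X\subseteq T$
  and $X\cup b$ is a circuit of $R_b$.  By Lemma \ref{lem:necessary},
  the gaps $U_1,\ldots,U_h$ of $X\cup b$ in $E(Q)$ are separators of
  $Q/(X\cup b)$, which is $M/X$.  So $\spn{E(M)}/\spn{X}$ is the
  direct sum of the images of the spaces $\spn{U_s}$.  Taking
  intersections within $\spn{E(M)}$, we get
  $$\spn{X}=\bigcap_{s=1}^h\spn{E(M)-U_s}.$$
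  Each set $E(M)-U_s$ has the form $J_{i,j}$, and it spans $b$ in
  $M_b$ because it contains $X$.  Thus, $W\subseteq\spn{X}$, as
  claimed.

  Lemma \ref{lem:Gb} now gives $L=Q$.  So $J_{i,j}$ spans $b$ in $Q$
  if and only if $W\subseteq\spn{J_{i,j}}$, which, by Lemma
  \ref{lem:flags}, holds if and only if $J_{i,j}$ spans $b$ in $M_b$.
  Therefore each cyclic interval has the same rank in $M_b$ and $Q$.
  Corollary \ref{cor:below} gives $M_b\preceq Q$, and (\ref{eq:Kb})
  gives equality.
\end{proof}

The minors $K[b]$ control the separators of the contractions that we
must test.

\begin{lemma}\label{lem:separators}
  Let $K$ be a full amalgam.  Then $K/E(M)=N/T$.  For
  $X\subseteq E(M)$, a set $U\subseteq E-X$ is a separator of $K/X$ if
  and only if it is a separator of $(M/X)\oplus(N/T)$ and
  $U\cap(E(M)\cup b)$ is a separator of $K[b]/X$ for each $b\in B_1$.
\end{lemma}

\begin{proof}
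  For $Z\subseteq B$, submodularity gives
  \begin{align*}
    r_K(E(M)\cup Z)-r(M)&\leq r_N(T\cup Z)-r_N(T),\\
    r(K)-r_K(E(M)\cup Z)&\leq r(N)-r_N(T\cup Z).
  \end{align*}
  Their sum is an equality since $K$ is full, so $K/E(M)=N/T$.

  The conditions on $U$ are necessary since $M/X$, $N/T$, and $K[b]/X$
  are minors of $K/X$.  Assume that they hold.  Let $Y$ be a basis of
  $M/X$, so $Y\cup B_0$ is a basis of $K/X$.  The fundamental circuit
  of an element of $E(M)-(X\cup Y)$ is a circuit of $M/X$, so $U$
  contains or avoids it.  If $C$ is the fundamental circuit of
  $b\in B_1$, then $C-B_0$ is a circuit of $K[b]/X$ and $C-Y$ is a
  circuit of $N/T$.  Both contain $b$ and their union is $C$, so $U$
  contains or avoids $C$.  Thus, $U$ is a separator of $K/X$.
\end{proof}

We can now prove the main result on amalgams.  Statement (4) refers
only to $M$ and $N$.

\begin{thm}\label{thm:main}
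  For a linear order $\leq$ on $E$, the following statements are
  equivalent:
  \begin{itemize}
  \item[\emph{(1)}] $M$ and $N$ have a freest full amalgam, and $\leq$
    is a positroid order for it,
  \item[\emph{(2)}] $\leq$ is a positroid order for $G$,
  \item[\emph{(3)}] all circuits of $M$ and of $N$ are uncrossed in
    $G$, and
  \item[\emph{(4)}] $\leq$ induces positroid orders on $M\oplus(N/T)$,
    on $(M/T)\oplus N$, on $M_b$ for each $b\in B_1$, and on $N_a$ for
    each $a\in A_1$.
  \end{itemize}
  In particular, if the free amalgam of $M$ and $N$ exists, then its
  positroid orders are exactly the orders that satisfy \emph{(4)}.
\end{thm}

\begin{proof}
  Let $K$ be an amalgam in which all circuits of $M$ and of $N$ are
  uncrossed.  By Theorem \ref{thm:local}, these circuits are dependent
  in $P(K)$.  Since $K\preceq P(K)$, it follows that $P(K)$ is an
  amalgam.  It is real-representable, so
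  \begin{equation}\label{eq:sandwich}
    K\preceq P(K)\preceq G.
  \end{equation}
  Taking $K=G$ shows that (3) implies (2).  Lemma \ref{lem:necessary}
  gives the converse.

  Assume that (1) holds and let $K$ be the freest full amalgam.  Then
  $G\preceq K$ since $G$ is full, and $K\preceq G$ since $K$ is
  real-representable.  Thus, (2) holds.

  Assume that (2) holds.  Then $\leq$ is a positroid order for
  $(G|E(M))\oplus(G/E(M))$, which is $M\oplus(N/T)$.  It also induces
  a positroid order on each minor $G[b]$, which is $M_b$ by Lemma
  \ref{lem:key}.  By symmetry, (4) holds.

  Finally, assume that (4) holds.  Let $K$ be any full amalgam and let
  $C$ be a circuit of $M$.  By Lemma \ref{lem:necessary}, the set $C$
  is uncrossed in $M\oplus(N/T)$ and in each $M_b$.  By (\ref{eq:Kb})
  and Lemma \ref{lem:weak}, it is uncrossed in each $K[b]$.  Applying
  Lemma \ref{lem:separators} to its gaps shows that $C$ is uncrossed
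  in $K$.  The same holds for the circuits of $N$, so
  (\ref{eq:sandwich}) holds for every full amalgam $K$.  Thus, $G$ is
  the freest full amalgam and $P(G)=G$, which proves (1).
\end{proof}

If $T$ spans $M$ or $N$, then all amalgams are full, so (4) also
implies that the free amalgam exists.  Note that (4) asks for one
order that serves all of the matroids listed.

\begin{example}
  Let $M$ be the rank-$3$ whirl with lines $\{1,2,3\}$, $\{3,4,5\}$,
  and $\{5,6,1\}$, and let $N$ be the parallel connection of the lines
  $\{5,7,8\}$ and $\{8,9,1\}$.  Take $A_0=\{3\}$ and $B_0=\{8\}$.
  Then $N_6$ is a whirl, and $M_7$, $M_9$, $N_2$, and $N_4$ are
  parallel extensions of $M$ or $N$.  So every matroid listed in (4)
  is a positroid.  However, the free amalgam is not a positroid
  \cite[Example 3]{bonin}.  \hfill$\circ$
\end{example}

As in Section \ref{sec:local}, the order can be eliminated.  For a
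circuit $C$ of $M$, let $\Pi_C$ be the finest partition of $E-C$ in
which each component of $M/C$, of $N/T$, and of each $M_b/C$ lies in
one block.  Define partitions for the circuits of $N$ symmetrically,
and let $\mathcal{D}$ be the family of all blocks of all these
partitions.

\begin{cor}
  Assume that $M$ and $N$ are connected and that $T\neq\emptyset$.
  The freest full amalgam exists and is a positroid if and only if
  $\mathcal{D}$ has no asteroidal quadruple.
\end{cor}

\begin{proof}
  By (\ref{eq:Kb}) and Lemmas \ref{lem:weak} and \ref{lem:separators},
  the blocks of $\Pi_C$ are separators of $G/C$.  So any order in
  which all members of $\mathcal{D}$ are cyclic intervals satisfies
  statement (3) of Theorem \ref{thm:main}.  Conversely, if $G$ is a
  positroid, then the blocks of $\Pi_C$ are the components of $G/C$ by
  Lemmas \ref{lem:key} and \ref{lem:separators}.  Since $G$ is
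  connected, they are cyclic intervals in any positroid order by Lemma
  \ref{lem:component}.  Now apply Theorem \ref{thm:tucker}.
\end{proof}

\section{Amalgams along independent sets and sets of
  clones}\label{sec:cases}

We will use the following observation.  If $X,Z\subseteq E(M)$ and
$Z'=Z-\cl_M(X)$, then $(M+_Zb)/X=(M/X)+_{Z'}b$.  Each element of $Z'$
lies in a circuit of this matroid with $b$.  So its components are
those of $M/X$, except that $b$ and the components that meet $Z'$ are
merged into one.  This gives the next lemma.

\begin{lemma}\label{lem:principal}
  Fix a linear order on $E(M)\cup b$, and let $X$ be uncrossed in $M$.
  Then $X$ is uncrossed in $M+_Zb$ if and only if it does not cross
  $(Z-\cl_M(X))\cup b$.
\end{lemma}

Both amalgam theorems in \cite{bonin} assume that $T$ is independent.
In that case, the exact criterion has the same form as Theorem
\ref{thm:bonin}.

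\begin{thm}\label{thm:independent}
  Let $T$ be independent.  A linear order on $E$ is a positroid order
  for the free amalgam of $M$ and $N$ if and only if
  \begin{itemize}
  \item[\emph{(1)}] it induces positroid orders on $M$ and on $N$,
  \item[\emph{(2)}] no circuit $C$ of $M$ crosses a component of
    $N/(\cl_M(C)\cap T)$, and
  \item[\emph{(3)}] no circuit $C$ of $N$ crosses a component of
    $M/(\cl_N(C)\cap T)$.
  \end{itemize}
\end{thm}

\begin{proof}
  Let $K$ be the free amalgam.  Condition (1) is necessary, so assume
  that it holds.  The circuits of $M$ and of $N$ determine $K$.  By
  Corollary \ref{cor:determine} and symmetry, it suffices to show that
  a circuit $C$ of $M$ is uncrossed in $K$ if and only if it satisfies
  (2).

  For $b\in B_1$, let $C_b$ be the fundamental circuit of $b$ for the
  basis $T\cup B_0$ of $N$, and set $Z_b=C_b\cap T$.  A subset of $T$
  spans $b$ in $R_b$ exactly when it contains $Z_b$, so
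  $M_b=M+_{Z_b}b$.  This is a real-representable amalgam of $M$ and
  $R_b$, so Lemma \ref{lem:Gb} and (\ref{eq:Kb}) give
  $M_b\preceq G[b]\preceq K[b]\preceq M_b$.  Thus, $K[b]=M+_{Z_b}b$.

  The sets $C_b-T$ are the fundamental circuits of $N/T$ for $B_0$.
  By Lemmas \ref{lem:separators} and \ref{lem:principal}, the circuit
  $C$ is uncrossed in $K$ if and only if, for each $b\in B_1$, it
  crosses neither $C_b-T$ nor $(Z_b-\cl_M(C))\cup b$.  These two sets
  share $b$, so this says that $C$ does not cross their union,
  $C_b-\cl_M(C)$.  These unions are the fundamental circuits of
  $N/(\cl_M(C)\cap T)$ for the basis $(T-\cl_M(C))\cup B_0$, and the
  result follows.
\end{proof}

When $T$ is a set of clones in just one of the two positroids, nothing
else about that positroid matters.

\begin{cor}\label{cor:oneside}
  Let $T$ be nonempty and independent, and assume that $T$ is a set of
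  clones of $N$ that are not coloops of $N$.  The free amalgam of $M$
  and $N$ is a positroid if and only if $M+_Tb$ is a positroid.
\end{cor}

\begin{proof}
  We keep the notation of the last proof.  Since $T$ contains no
  coloop of $N$, some set $Z_b$ is nonempty.  Each permutation of $T$
  is an automorphism of $N$ that fixes $b$ and the basis $T\cup B_0$,
  so $Z_b=T$.  Thus, $M+_Tb$ is a minor of the free amalgam, which
  proves necessity.

  Conversely, take a positroid order for $M+_Tb$ in which $b$ is
  greatest.  By \cite[Corollary 3.11]{bonin}, some positroid order for
  $N$ makes each class of clones a cyclic interval.  After permuting
  clones and shifting, we may assume that this order starts with $T$,
  ordered as in $M+_Tb$.  In the order for $M+_Tb$, replace $b$ by the
  interval $B$.  Condition (1) of Theorem \ref{thm:independent} holds,
  and (2) holds by Lemmas \ref{lem:necessary} and \ref{lem:principal}.
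  For a circuit $C$ of $N$, the set $\cl_N(C)\cap T$ is $\emptyset$ or
  $T$.  In the first case, $C\subseteq B$, so $C$ does not cross
  $E(M)$.  In the second case, note that $M/T=(M+_Tb)/(T\cup b)$.  The
  components of this matroid do not cross the circuit $T\cup b$, so
  they do not cross $T\cup B$, which contains $C$.  Thus, (3) holds.
\end{proof}

We return to arbitrary sets $T$ and give a sufficient condition that
is easy to check.

\begin{thm}\label{thm:sufficient}
  Let a linear order on $E$ induce positroid orders on $M$ and on $N$.
  Assume that no circuit $C$ of $M$ crosses $E(N)-\cl_M(C)$, and that
  no circuit $C$ of $N$ crosses $E(M)-\cl_N(C)$.  Then the freest full
  amalgam exists, and the order is a positroid order for it.
\end{thm}

\begin{proof}
  Let $C$ be a circuit of $M$.  All but at most one of its gaps avoid
  $E(N)-\cl_M(C)$.  Let $U$ be such a gap.  Then $U$ is a gap of $C$
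  in $E(M)$, so it is a separator of $M/C$.  Also, $E(M)-U$ spans $T$,
  so $r_G(E-U)\leq r_M(E(M)-U)+|B_0|$.  Hence
  $$r_G(C\cup U)+r_G(E-U)\leq r_M(C)+r(M)+|B_0|=r_G(C)+r(G).$$
  By (\ref{eq:sep}), all but at most one of the gaps of $C$ are
  separators of $G/C$, and therefore all are.  By symmetry, statement
  (3) of Theorem \ref{thm:main} holds.
\end{proof}

\begin{cor}\label{cor:clones}
  Let $T$ be the disjoint union of $T'$ and $T''$, each of which is a
  set of clones in both $M$ and $N$.  If neither is empty, assume that
  each of $M$ and $N$ has a positroid order in which some element of
  $T'$ and some element of $T''$ form a cyclic interval.  Then the
  freest full amalgam of $M$ and $N$ exists and is a positroid.
\end{cor}

\begin{proof}
  Under these hypotheses, \cite[Corollary 3.11]{bonin} gives positroid
  orders for $M$ and for $N$ in which $T'$, $T''$, and $T$ are cyclic
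  intervals.  By shifting, reversing, and permuting clones, we may
  assume that both are induced by one order on $E$ in which
  $A<T'<B<T''$.  The closure of a circuit $C$ of $M$ contains or
  avoids each of $T'$ and $T''$, so $E(N)-\cl_M(C)$ is a cyclic
  interval.  The same holds with $M$ and $N$ exchanged, so Theorem
  \ref{thm:sufficient} applies.
\end{proof}

Theorem \ref{thm:boninamalgam} is the case of this corollary in which
$T$ is independent and $T''=\emptyset$.  The corollary also contains
\cite[Theorem 4.21]{bonin}.  That theorem further requires $T$ to be
independent, both $\cl_M(T)$ and $\cl_N(T)$ to be connected, and every
nonsingleton connected flat of $M$ or $N$ that meets $T''$ to contain
$T$.

Our last example shows that, for dependent sets $T$, the existence
assertions in Theorem \ref{thm:main} and Corollary \ref{cor:clones}
must be limited to full amalgams.

\begin{example}\label{ex:vamos}
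  Let $L_1,L_2,L_3,L_4$ be disjoint pairs.  Let $M$ and $N$ be copies
  of the rank-$4$ positroid $M(K_{2,3})$, with series classes
  $L_1,L_2,L_3$ and $L_1,L_2,L_4$, respectively.  Corollary
  \ref{cor:clones} applies with $T'=L_1$ and $T''=L_2$.  A full
  amalgam has rank $5$, and in it the sets $L_1\cup L_3\cup L_4$ and
  $L_2\cup L_3\cup L_4$ have rank at most $4$, so $L_3\cup L_4$ has
  rank at most $3$.  The V\'amos matroid is an amalgam of rank $4$ in
  which $L_3\cup L_4$ is independent.  Thus, the freest full amalgam
  exists and is a positroid, but there is no free amalgam.
  \hfill$\circ$
\end{example}

\end{document}
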